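\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\V}{\mathbf{V}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\Pres}{\mathcal{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sub}{\mathbb{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\gR}{\mathrel{\mathcal{R}}}
\newcommand{\gL}{\mathrel{\mathcal{L}}}
\newcommand{\ol}[1]{\overline{#1}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Embedding in orthodox semigroups]{Embedding finite semigroups in orthodox semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{{\it Mathematics Subject Classification (2020):} 20M19, 20M07, 20M05, 03D35.\\
{\it Key words:} Orthodox semigroup, variety of bands, embedding, divisor, undecidability.}

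\begin{abstract}
It is proved to be undecidable whether a finite semigroup is embeddable in a finite orthodox
semigroup, and also whether it is embeddable in any orthodox semigroup.
It is further shown that the finite orthodox semigroups whose idempotents lie in a given variety
of bands form a completely solvable class for exactly eighteen varieties.
This answers both parts of a problem of Kublanovsky.
\end{abstract}

\maketitle

\section{Introduction}

An orthodox semigroup is a regular semigroup in which any product of idempotents is idempotent.
The idempotents therefore form a band, and the inverse semigroups are those for which this band is
a semilattice. Much of the theory of inverse semigroups survives when semilattices are replaced by
bands; an account can be found in \cite{Howie}.

Two classical theorems describe the finite semigroups which can be obtained from finite inverse
semigroups. Schein characterised the subsemigroups of inverse semigroups, see \cite{Schein}.
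For a finite semigroup his criterion can be checked effectively, and if it holds then the inverse
oversemigroup can be chosen to be finite. Ash \cite{Ash87} proved that a finite semigroup divides
a finite inverse semigroup if and only if its idempotents commute. Together these show that the
class of finite inverse semigroups is \emph{completely solvable}: every class obtained from it by
forming subsemigroups, homomorphic images and finite direct products, in any order, has decidable
membership.

The second theorem has an orthodox counterpart. Birget, Margolis and Rhodes \cite{BMR} showed that
a finite semigroup divides a finite orthodox semigroup if and only if its idempotents form a
subsemigroup. On the other hand, embedding can be much harder than division. Hall, Kublanovskii,
Margolis, Sapir and Trotter \cite{HKMST} proved that embeddability in a finite $0$-simple
semigroup, or in a finite Brandt semigroup, is undecidable. In the recent collection
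\cite[Problem 4.4]{Lyapin}, Kublanovsky asks
\begin{enumerate}
\item[(1)] whether the class of finite orthodox semigroups is completely solvable, and
\item[(2)] whether this is so for the finite regular semigroups whose idempotents form a band
in a given variety.
\end{enumerate}

In this paper we answer the first question in the negative. There is no algorithm which decides
whether a finite semigroup is embeddable in a finite orthodox semigroup, and allowing infinite
oversemigroups does not help. Moreover, some finite semigroups are embeddable in orthodox
semigroups but not in finite ones. All of this remains true if the band is required to lie in any
fixed variety which contains the left semiregular bands, or the right semiregular bands.

As in \cite{HKMST}, we encode a group presentation in a Brandt extension of dimension three.
In view of Schein's theorem, however, the word problem of the group cannot be detected in an
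inverse oversemigroup. What we use instead is that the triviality of a word produces a common
upper bound of two given idempotents, and that in an orthodox semigroup such an upper bound can
force an equality in which it does not itself appear.

In the last section we treat the eighteen varieties of bands not covered by this result. For each
of them we prove analogues of the theorems of Schein and Ash, and so complete the answer to the
second question.

\section{Preliminaries}

Mappings are written on the right and composed from left to right. We write $E(S)$ for the set of
idempotents of a semigroup $S$, and $S^1$ for $S$ with a new identity element adjoined.
The \emph{content} $c(u)$ of a word $u$ is the set of letters occurring in it.

\subsection{Orthodox semigroups} \cite{Howie}\quad
Let $T$ be an orthodox semigroup. We denote the set of inverses of $x\in T$ by $V(x)$, and $x'$
stands for a member of $V(x)$. We have $V(y)V(x)\subseteq V(xy)$, and
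$\gamma=\{(x,y):V(x)=V(y)\}$ is the least inverse semigroup congruence on $T$.
We put $\ol T=T/\gamma$ and $\ol x=x\gamma$. The restriction of $\gamma$ to the band $E(T)$ is the
$\mathcal D$ relation of that band, and its classes are rectangular bands.
By Lallement's lemma, each idempotent in a homomorphic image of a regular semigroup is the image
of an idempotent. Hence a homomorphic image of $T$ is orthodox, and its band is the image of $E(T)$.

\begin{Lem}\label{basic}
Let $T$ be an orthodox semigroup, $x,y\in T$ and $k,l\in E(T)$.
\begin{enumerate}
\item[(i)] If $\ol k\le\ol l$ then $klk=k$.
\item[(ii)] If $\ol x\,\ol y\gR\ol x$ then $xy\gR x$.
\item[(iii)] If $x\gR y$, $x\gL y$ and $\ol x=\ol y$ then $x=y$.
\end{enumerate}
\end{Lem}

\begin{proof}
In (i) we have $k\in V(k)=V(klk)$, so $k=k(klk)k=klk$. In (ii) we have
$\ol{x'x}\le\ol{yy'}$, and (i) gives $x=xy\cdot y'x'x$. Statement (iii) holds since an
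$\mathcal H$-class contains at most one inverse of $x'$.
\end{proof}

\subsection{Semidirect products and Brandt extensions}\label{constr}
If a group $G$ acts on a band $B$ by automorphisms then the \emph{semidirect product} $B\rtimes G$
is $B\times G$ with the multiplication $(b,g)(c,h)=(b(g\cdot c),gh)$. It is an orthodox semigroup
with band $B\times\{1\}$. In particular, suppose that $B$ is a band of transformations of a set,
and $G$ is a group of permutations of the same set with $gBg^{-1}=B$ for all $g\in G$. Then
$BG=\{bg:b\in B,\ g\in G\}$ is a homomorphic image of $B\rtimes G$, so it is orthodox with band $B$.

For a semigroup $M$, the \emph{Brandt extension} $\mathcal B_3(M)$ consists of a zero and the
triples $(i,m,j)$ with $m\in M$ and $i,j\in\{1,2,3\}$. The product $(i,m,j)(k,n,l)$ is $(i,mn,l)$
if $j=k$, and zero otherwise. If $M$ is orthodox then so is $\mathcal B_3(M)$, and its band is the
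$0$-direct union of three copies of $E(M)$. This band satisfies every identity $u=v$ of $E(M)$ with
$c(u)=c(v)$.

\subsection{Varieties of bands} \cite{GP}\quad
The lattice of varieties of bands was determined by Biryukov \cite{Bir}, Fennemore \cite{Fen} and
Gerhard \cite{Ger}. All these varieties are finitely based, and they are locally finite by
\cite{GR}. A band is \emph{left semiregular} if it satisfies
\begin{equation}\label{lsr}
xyz=xyzxzyz,
\end{equation}
and \emph{right semiregular} if it satisfies the dual identity.

\begin{Lem}\label{zeros}
Every right regular band, that is, every band satisfying $zyz=yz$, is left semiregular.
If a band is the union of a left semiregular subband and an ideal consisting of left zeros of the
whole band, then it is left semiregular.
\end{Lem}

\begin{proof}
In the first case the right hand side of (\ref{lsr}) equals $(xyz)^2$. In the second, if one of
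$x,y,z$ is in the ideal then $xyz$ is a left zero.
\end{proof}

For a non-empty word $u$ we consider the following data:
\begin{itemize}
\item $r_0(u)$ is the content of $u$;
\item $r_1(u)$ is the content together with the first letter;
\item $r_2(u)$ is the list of the letters of $u$ in the order of their first occurrences;
\item $r_3(u)$ is $r_2(u)$ together with, for each letter other than the first, the letter which
immediately precedes its first occurrence.
\end{itemize}
We define $l_0(u),\dots,l_3(u)$ dually. The next statement is the part of the description of the
lattice, and of the word problems of its members, that we need.

\begin{Prop}\cite{GP}\label{lattice}
Let $p,q\in\{0,1,2,3\}$ with $(p,q)\ne(3,0),(0,3)$. There is a variety of bands $\V_{p,q}$ in which
$u=v$ holds if and only if $r_p(u)=r_p(v)$ and $l_q(u)=l_q(v)$.
The varieties of bands containing neither all left semiregular nor all right semiregular bands are
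precisely these fourteen varieties and the four varieties of rectangular bands.
\end{Prop}

Here $\V_{0,0}$ is the variety of semilattices, and $\V_{1,0}$, $\V_{2,0}$, $\V_{3,1}$ are defined
within bands by $xyz=xzy$, by $xy=xyx$ and by $xyz=xyzxz$, respectively. Notice that
\begin{equation}\label{Rrel}
\text{if } r_p(u)=r_p(v) \text{ then } uv=v \text{ and } vu=u \text{ hold in } \V_{p,q}.
\end{equation}

\subsection{Completely solvable classes} \cite{Lyapin}\quad
Let $\HH$, $\Sub$ and $\PP$ be the operators of forming homomorphic images, subsemigroups and
finite direct products. A class $\Phi$ of finite semigroups is \emph{completely solvable} if
$\mathbb K(\Phi)$ has decidable membership for every composite $\mathbb K$ of these operators.
For a variety of bands $\V$, let $\Or(\V)$ be the class of finite orthodox semigroups $T$ with
$E(T)\in\V$. It is decidable, and closed under $\HH$ and $\PP$. Therefore it is completely solvable
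if and only if both $\Sub\Or(\V)$ and $\HH\Sub\Or(\V)$ are decidable.

By a \emph{presentation} we mean a quadruple $\Pres=(A,R,\iota,w)$ where $A$ is a finite set,
$\iota,w\in A$, and $R$ is a subset of $A^3$ containing $(\iota,g,g)$ for every $g\in A$. Put
\[
G(\Pres)=\mathrm{Gp}\langle A\mid gh=k\ \ ((g,h,k)\in R)\rangle .
\]
Any finitely presented group with a distinguished word can be effectively brought to this form,
with $w$ representing the word: add generators for the identity, for the inverses of the
generators, and for the prefixes of the word and of the relators. Thus we have the following
theorems of Slobodskoi, and of Novikov and Boone.

\begin{Prop}\cite{Slob,LS}\label{groups}
There is no algorithm which decides, given $\Pres$, whether $w$ is trivial in every finite quotient
of $G(\Pres)$. There is no algorithm which decides whether $w$ is trivial in $G(\Pres)$.
\end{Prop}

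\section{Main result}

With each presentation $\Pres$ we associate a finite system of semigroup equations and one
inequality. We show that this has a solution in a finite orthodox semigroup if and only if $w$ is
non-trivial in some finite quotient of $G(\Pres)$. The quotient, and so the orthodox semigroup, may
be very large. The point is that the subsemigroup generated by the solution can be kept small.

The unknowns are $u_g,v_g\ (g\in A)$, $e_i,x_i,b_i,s_i\ (i=1,2)$ and $a,t,y,z$.
The system $\Sigma(\Pres)$ consists of the following equations, where $i=1,2$:
\begin{align}
&a^2=a,\quad t^2=t,\quad z^2=z,\quad e_i^2=e_i,\quad x_i^2=x_i;\label{E1}\\
&u_gv_h=u_kv_\iota\ \ ((g,h,k)\in R),\qquad e_iu_gv_\iota s_i=e_i\ \ (g\in A);\label{E2}\\
&z=u_\iota y,\quad t=zu_wy,\quad tx_1t=t;\label{E3}\\
&x_1x_2=x_2,\quad x_2x_1=x_1,\quad x_1zx_1=x_1,\quad zaz=az;\label{E4}\\
&x_ie_i=x_i,\quad e_iab_i=ab_i,\quad ax_1ab_1=ax_2ab_2.\label{E5}
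\end{align}
We call a solution \emph{separating} if $x_1ab_1\ne x_2ab_2$.

The first lemma does not involve the presentation. It shows how an upper bound of $\ol e_1$ and
$\ol e_2$ forces an equality.

\begin{Lem}\label{force}
Suppose that (\ref{E1}), (\ref{E4}) and (\ref{E5}) hold in an orthodox semigroup $T$, and that
$j\in E(T)$ satisfies
\begin{equation}\label{j}
\ol e_1\le\ol j,\qquad \ol e_2\le\ol j,\qquad \ol j\,\ol z\le\ol x_1 .
\end{equation}
Then $x_1ab_1=x_2ab_2$.
\end{Lem}

\begin{proof}
By (\ref{E4}) and (\ref{E5}) we have $\ol x_1=\ol x_2\le\ol z$ and $\ol x_1\le\ol e_1\le\ol j$.
Hence $x_1$, $x_2$ and $jz$ are $\gamma$-related idempotents. They lie in a rectangular band, and so
$x_1jz=x_2x_1jz=x_2jz$. Consider the idempotents $m_i=x_ija$. Then
\[
m_1z=x_1jzaz=x_2jzaz=m_2z .
\]
Since $\ol m_2\le\ol z$, Lemma \ref{basic}(i) gives $m_2=m_2zm_2=m_1zm_2$, whence $m_1m_2=m_2$.
The same lemma gives $e_ije_i=e_i$, and so
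\[
x_iab_i=x_ie_ije_iab_i=m_ib_i\qquad(i=1,2).
\]
As $m_1\in Ta$, the last equation in (\ref{E5}) now yields
\[
x_1ab_1=m_1m_1b_1=m_1x_1ab_1=m_1x_2ab_2=m_1m_2b_2=m_2b_2=x_2ab_2.\qedhere
\]
\end{proof}

\begin{Lem}\label{exists}
Let $T$ be an orthodox semigroup. Suppose that $w$ is trivial in $G(\Pres)$, or that $T$ is finite
and $w$ is trivial in every finite quotient of $G(\Pres)$. Then $\Sigma(\Pres)$ has no separating
solution in $T$.
\end{Lem}

\begin{proof}
Take a solution in $T$. By Lemma \ref{force} it suffices to find $j\in E(T)$ satisfying (\ref{j}).
We represent $\ol T$ faithfully by partial bijections, and let $x\in T$ act as $\ol x$ does. Put
\[
f_g=\ol{u_gv_\iota}\,(\ol{u_\iota v_\iota})^{-1}\qquad(g\in A),
\]
and let $F$ be the inverse subsemigroup of $\ol T$ generated by these elements. Since $v_\iota$
acts injectively,
\begin{equation}\label{fg}
\xi f_g=\eta\quad\text{implies}\quad \xi u_g=\eta u_\iota .
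\end{equation}

If $\xi\in\dom\ol e_i$ then $\xi u_gv_\iota s_i=\xi$ for every $g\in A$ by (\ref{E2}). Since $s_i$
acts injectively, $\xi u_gv_\iota=\xi u_\iota v_\iota$, that is, $\xi f_g=\xi$. So every element of
$F$ fixes $\xi$, and every idempotent of $F$ lies above both $\ol e_1$ and $\ol e_2$.

Let $(g,h,k)\in R$, and suppose that $\xi f_g=\eta$ and $\eta f_h=\zeta$. Using (\ref{fg}), and
(\ref{E2}) for the triples $(\iota,h,h)$ and $(g,h,k)$, we obtain
\[
\zeta u_\iota v_\iota=\eta u_hv_\iota=\eta u_\iota v_h=\xi u_gv_h=\xi u_kv_\iota .
\]
Thus $\xi f_k=\zeta$, and we have shown that $f_gf_h\le f_k$. Therefore $g\mapsto f_g$ induces a
homomorphism from $G(\Pres)$ to the greatest group image of $F$. This group is finite if $T$ is
finite. Under either hypothesis, then, $f_w$ is mapped to its identity element, which means that
some idempotent of $F$ lies below $f_w$. Write this idempotent as $\ol j$ with $j\in E(T)$.

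Each point in the domain of $\ol j$ is fixed by $f_w$, so (\ref{fg}) gives
$\ol j\,\ol u_\iota=\ol j\,\ol u_w$. By (\ref{E3}) it follows that
\[
\ol j\,\ol z=\ol z\,\ol j\,\ol z=\ol z\,\ol j\,\ol u_\iota\ol y=\ol z\,\ol j\,\ol u_w\ol y
=\ol j\,\ol t\le\ol t\le\ol x_1.\qedhere
\]
\end{proof}

For the converse we construct an orthodox monoid of transformations in which a given group acts as
a group of units.

\begin{Lem}\label{model}
Let $G$ be a group and $1\ne w\in G$. There is an orthodox monoid $M$ with left semiregular band,
which has $G$ as a subgroup of its group of units and is finite if $G$ is finite, and there are
elements $a,z,e_i,x_i,b_i\ (i=1,2)$ of $M$ with the following properties.
\begin{enumerate}
\item[(i)] With $t=zwz$, the equations (\ref{E1}), (\ref{E4}), (\ref{E5}) and $tx_1t=t$ hold, and
$e_ige_i=e_i$ for all $g\in G$.
\item[(ii)] $x_1ab_1\ne x_2ab_2$.
\item[(iii)] The set $D$ of elements of $M$ of the form $d_1g_1d_2\cdots g_{n-1}d_n$, where
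$n\ge1$, $g_k\in G$ and $d_k\in\{a,z,e_1,e_2,x_1,x_2,b_1,b_2\}$, has at most $13^{12}$ elements.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\Lambda=G\cup\{\alpha_1,\alpha_2\}$ and $\Lambda'=\Lambda\cup\{\beta_1,\beta_2\}$, with four
new symbols. The group $G$ acts on $\Lambda'$ by right multiplication on $G$, fixing the new
symbols. We define transformations $\kappa_1,\kappa_2,\zeta,\eta$ of $\Lambda'$. All of them fix
$\beta_1$ and $\beta_2$, and on $\Lambda$ they act as follows:
\[
\begin{array}{c|ccc}
 &\kappa_i&\zeta&\eta\\ \hline
1\text{ and }\alpha_2&\alpha_i&1&\beta_2\\
\text{all other elements of }\Lambda&\alpha_i&\alpha_1&\beta_1
\end{array}
\]
The conjugate $\zeta_g=g^{-1}\zeta g$ sends $g$ and $\alpha_2$ to $g$, and the rest of $\Lambda$ to
$\alpha_1$. So $\zeta_g$ is idempotent, and $\zeta_g\zeta_h=\kappa_1$ if $g\ne h$. Consequently the
identity, the maps $\zeta_g$, and the maps which fix $\beta_1,\beta_2$ and send $\Lambda$ to a
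single point of $\Lambda$ form a right regular band. Adjoin to it all maps which fix
$\beta_1,\beta_2$ and send $\Lambda$ into $\{\beta_1,\beta_2\}$. These form an ideal of left zeros,
so by Lemma \ref{zeros} we obtain a left semiregular band $B_1$. It is closed under conjugation by
$G$.

On the set $\{0,1,2\}$, let $\hat\mu$ be the constant map with value $\mu$, and for $i=1,2$ let
$\delta_i$ fix $i$ and send the other two points to $0$. These five maps and the identity form a
right regular band $B_2$.

Let $g\in G$ act on $\Lambda'\times\{0,1,2\}$ as $(g,\id)$, and put
\[
e_i=(\kappa_i,\delta_i),\qquad x_i=(\kappa_i,\hat\imath),\qquad z=(\zeta,\hat0),\qquad a=(\eta,\id).
\]
The set
\[
\Omega=\{(\lambda,\mu)\in\Lambda'\times\{0,1,2\}:\text{if }\lambda\in\Lambda\text{ and }\mu\ne0
\text{ then }\lambda=\alpha_\mu\}
\]
is invariant under all these maps. We restrict them to $\Omega$, and then extend them to
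$\Omega\cup\{\omega_1,\omega_2\}$ by letting them fix two new points $\omega_1,\omega_2$. The
conjugates of $e_i,x_i,z,a$ under $G$ generate a monoid which is a homomorphic image of a subband
of $B_1\times B_2$. Adjoin to this monoid all maps which fix $\omega_1,\omega_2$ and send $\Omega$
into $\{\omega_1,\omega_2\}$. By Lemma \ref{zeros} the result is a left semiregular band $B$, and
it is closed under conjugation by $G$. By Subsection \ref{constr}, $M=BG$ is an orthodox monoid
with band $B$. It is finite if $G$ is. Finally, let $b_i\in B$ send $(\beta_2,i)$ to $\omega_2$ and
every other point of $\Omega$ to $\omega_1$.

(i) Since $w\ne1$, we have $t=(\kappa_1,\hat0)$. Thus (\ref{E1}) and $tx_1t=t$ hold. The equations
$e_ige_i=e_i$ and $x_ie_i=x_i$, and the first three equations in (\ref{E4}), are immediate in both
coordinates. The equation $zaz=az$ follows from $\zeta\eta=\eta=\eta\zeta$.

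To see that $e_iab_i=ab_i$, let $(\lambda,\mu)\in\Omega$. If $\mu=i$ then $\lambda$ is one of
$\alpha_i,\beta_1,\beta_2$, so $e_i$ fixes $(\lambda,\mu)$. If $\mu\ne i$ then both $e_iab_i$ and
$ab_i$ send $(\lambda,\mu)$ to $\omega_1$. Lastly, $ax_ia$ sends $(\lambda,\mu)$ to
$(\lambda\eta,i)$. Hence $ax_iab_i$ sends it to $\omega_2$ if $\lambda\eta=\beta_2$, and to
$\omega_1$ otherwise. This does not depend on $i$.

(ii) The map $x_iab_i$ sends $(\alpha_1,0)$ to $\omega_i$.

(iii) Let $\Omega_0=\{(g,0):1\ne g\in G\}$. Then $\Omega\setminus\Omega_0$ has $11$ points. Each of
the eight maps listed in (iii) is constant on $\Omega_0$ and takes no value in $\Omega_0$. The same
is therefore true of each member of $D$. So such a map is determined by $12$ values, for each of
which there are at most $13$ possibilities.
\end{proof}

\begin{Lem}\label{small}
Let $G$ be a quotient of $G(\Pres)$ in which $w$ is non-trivial. There is an orthodox semigroup $T$
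with left semiregular band, finite if $G$ is finite, in which $\Sigma(\Pres)$ has a separating
solution generating a subsemigroup of order at most $10^{15}|A|^4$.
\end{Lem}

\begin{proof}
We denote the image in $G$ of $g\in A$ again by $g$, so that $\iota=1$. Take $M$ from Lemma
\ref{model} and let $T=\mathcal B_3(M)$. Identify $m\in M$ with $(1,m,1)$; this assigns values to
$a,t,z,e_i,x_i,b_i$. Put
\[
u_g=(1,g,2),\qquad v_g=(2,g,3),\qquad s_i=(3,e_i,1),\qquad y=(2,z,1).
\]
Lemma \ref{model}(i),(ii) show that this is a separating solution.

In a non-zero product of these elements, a block of consecutive factors of the form $u_g$ or $v_g$
has length at most two. Let $N=\{gh:g,h\in A\}\subseteq G$, and note that $N$ contains $1$ and the
image of $A$. Then the middle entry of any non-zero product lies in $N\cup NDN$. So the solution
generates a subsemigroup of order at most $9|A|^4(13^{12}+1)+1\le10^{15}|A|^4$.
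\end{proof}

We can now prove the main result. Taking $\V$ to be the variety of all bands answers the first
question of Kublanovsky.

\begin{Thm}\label{main}
Let $\V$ be a variety of bands which contains all left semiregular bands or all right semiregular
bands.
\begin{enumerate}
\item[(i)] It is undecidable whether a finite semigroup is embeddable in a finite orthodox
semigroup with band in $\V$. In particular, $\Or(\V)$ is not completely solvable.
\item[(ii)] It is undecidable whether a finite semigroup is embeddable in an orthodox semigroup
with band in $\V$.
\item[(iii)] There is a finite semigroup which is embeddable in an orthodox semigroup with band in
$\V$, but not in any finite orthodox semigroup.
\end{enumerate}
\end{Thm}

\begin{proof}
By duality we may assume that $\V$ contains all left semiregular bands. Given $\Pres$, we can list
all semigroups of order at most $10^{15}|A|^4$ in which $\Sigma(\Pres)$ has a separating solution.

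(i) By Lemmas \ref{exists} and \ref{small}, $w$ is non-trivial in some finite quotient of
$G(\Pres)$ if and only if some semigroup in the list is embeddable in a member of $\Or(\V)$.
Now apply Proposition \ref{groups}.

(ii) By the same lemmas, $w$ is non-trivial in $G(\Pres)$ if and only if some semigroup in the list
is embeddable in an orthodox semigroup with band in $\V$. Again Proposition \ref{groups} applies.

(iii) There are finitely presented groups which are not residually finite \cite{Hig}. So we can
choose $\Pres$ such that $w$ is non-trivial in $G(\Pres)$ but trivial in all its finite quotients.
Apply Lemma \ref{small} with $G=G(\Pres)$. By Lemma \ref{exists}, the finite subsemigroup obtained
is not embeddable in a finite orthodox semigroup.
\end{proof}

\section{Additional results}

We now show that the hypothesis of Theorem \ref{main} cannot be weakened. Until the final theorem,
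$\V=\V_{p,q}$ is one of the fourteen varieties of Proposition \ref{lattice}. We consider
subsemigroups first. For $p=q=0$ the next statement is due to Schein \cite{Schein}, and the first
step of the proof is modelled on Yamada's decomposition \cite{Yam} of orthodox semigroups with
regular band.

\begin{Prop}\label{fep}
If a finite semigroup $S$ is a subsemigroup of an orthodox semigroup $T$ with band in $\V$, then $S$
is embeddable in a member of $\Or(\V)$ whose order is bounded by a computable function of $|S|$.
\end{Prop}

\begin{proof}
\emph{Reduction to four varieties.}
Let $\mathbf W=\V_{p,0}$ if $p\le2$, and $\mathbf W=\V_{3,1}$ if $p=3$. Then
$\mathbf W\subseteq\V$. The relation
\[
\theta=\{(x,y)\in\gamma: xz\gR yz\text{ for all }z\in T^1\}
\]
is a congruence on $T$. If $u=v$ is an identity of $\mathbf W$ and $k$ is a new letter then
$r_p(u)=r_p(v)$ and $r_p(uk)=r_p(vk)$. Substitute idempotents of $T$ for the letters, with $zz'$ in
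place of $k$. By (\ref{Rrel}), the values of $u$ and $v$ are $\theta$-related. Hence the band of
$T/\theta$ lies in $\mathbf W$. By Lemma \ref{basic}(iii), $\theta$ and its dual intersect
trivially, so $S$ embeds in the direct product of its images modulo these two congruences. By
duality it is enough to prove the proposition when $\V=\mathbf W$, and we assume this from now on.

Let $K$ be the subsemilattice of $\ol T^1$ generated by $1$ and the elements $\ol s\,\ol s^{-1}$
$(s\in S)$, and let $\Xi=K\ol S^1$. Then $|\Xi|\le2^{|S|}(|S|+1)$, we have
$K\Xi\ol S^1\subseteq\Xi$, and $\xi\xi^{-1}\in K$ for each $\xi\in\Xi$. For $s\in S$ define a partial
bijection $\phi_s$ of $\Xi$ by
\[
\xi\phi_s=\xi\ol s\qquad\text{whenever }\xi\ol s\gR\xi .
\]
As in the Wagner--Preston representation, $s\mapsto\phi_s$ is a homomorphism. By considering the
points $\ol s\,\ol s^{-1}$ and $\ol t\,\ol t^{-1}$ we see that $\phi_s=\phi_t$ implies
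$\ol s=\ol t$. This settles the case $p=0$. For each $s\in S$, fix an inverse $s'$ in $T$.

\emph{The case $p=1$.}
For $1\ne\xi\in\Xi$ choose $k_\xi\in E(T)$ with $\ol k_\xi=\xi^{-1}\xi$. Define $\lambda_s$ on
$\dom\phi_s$ by $\xi\lambda_s=ss'k_\xi$, and let $C$ be the finite set of all the values obtained.
Consider the pairs $(\phi,\lambda)$, where $\phi$ is a partial bijection of $\Xi$ and
$\lambda\colon\dom\phi\to C$. With the product
$(\phi,\lambda)(\psi,\mu)=(\phi\psi,\lambda|_{\dom\phi\psi})$ they form a member of $\Or(\V_{1,0})$.

Let $\xi\in\dom\phi_{st}$ and put $l=(st)(st)'$. Then $ss'l=l$ and $\ol k_\xi\le\ol l$, so
\[
\xi\lambda_{st}=ss'lk_\xi=ss'k_\xi lk_\xi=ss'k_\xi=\xi\lambda_s .
\]
Thus $s\mapsto(\phi_s,\lambda_s)$ is a homomorphism. Suppose that $s$ and $t$ have the same image.
Then $\ol s=\ol t$. Here $\gamma$-related idempotents are $\mathcal L$-related, so $s's\gL t't$, and
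evaluating at $\xi=\ol s\,\ol s^{-1}$ gives $ss'=ss'k_\xi=tt'k_\xi=tt'$. By Lemma \ref{basic}(iii),
$s=t$.

\emph{The cases $p=2,3$.}
We first observe that, for $x,y,z\in T$,
\begin{equation}\label{last}
x\gR y,\quad \ol x=\ol y\quad\text{and}\quad x,y\in T^1z\quad\text{imply}\quad x=y.
\end{equation}
Indeed, $k=x'x$ and $l=y'y$ are $\gamma$-related idempotents fixed on the right by $m=z'z$. The
identity $kmlm=kmlmkm$ holds in $\V$, so $kl=klk=k$, and similarly $lk=l$. Hence $x\gL y$, and
Lemma \ref{basic}(iii) applies.

Consider words over the $2|S|$ formal letters $s,s'$ $(s\in S)$. Let $[u]\in T^1$ be the value of
the word $u$, and let $u^{-1}$ be its formal inverse, so that $[u^{-1}]\in V([u])$. The letters act
on $\Xi$ together with a new fixed point $0$: we put $\xi\cdot s=\xi\ol s$, while $\xi\cdot s'$ is
$\xi\phi_s^{-1}$ if this is defined and $0$ otherwise. If $\xi\cdot u\ne0$ then
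$\xi\cdot u=\xi\ol{[u]}$. We claim that, for $\eps\in K$,
\begin{equation}\label{copy}
\xi\cdot u=\eta\ne0\ \text{ and }\ \eps\le\eta\eta^{-1}\quad\text{imply}\quad
(\eps\xi)\cdot u=\eps\eta\ \text{ and }\ (\eps\eta)\cdot u^{-1}=\eps\xi .
\end{equation}
For, if $\xi=\xi_0,\xi_1,\dots,\xi_n=\eta$ are the points visited, then all the $\eps\xi_i$ lie in
$\Xi$ and are $\mathcal R$-related to $\eps$. So $\eps\xi_i=(\eps\xi_{i-1})\phi_s$ if the $i$th
letter is $s$, and $\eps\xi_{i-1}=(\eps\xi_i)\phi_s$ if it is $s'$. Each such step can be taken in
both directions.

Let $F=\{[u]:1\cdot u\ne0\}\subseteq T^1$. Words act on $F$ together with a new fixed point $0$ by
\[
f\circ u=f[u]\quad\text{if }\ol f\cdot u\ne0,\qquad f\circ u=0\quad\text{otherwise.}
\]
By (\ref{last}), an $\mathcal R$-class contains at most $2|S||\Xi|$ elements of $F$. Each element of
$F$ has at most $2|S|$ images under single letters. By Lemma \ref{basic}(ii), the
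$\mathcal R$-class changes fewer than $|K|$ times while a word is read. Thus $|F|$ is bounded by a
computable function of $|S|$. Let $U$ be the semigroup of transformations induced by non-empty
words. Since $1\circ s=s$, the semigroup $S$ embeds in $U$. It remains to show that $U\in\Or(\V)$.

If $\ol f\cdot u=\eta\ne0$ then (\ref{copy}) with $\eps=\eta\eta^{-1}$ gives
$\eta\cdot u^{-1}u=\eta$. Hence $uu^{-1}u$ and $u$ induce the same transformation, and $U$ is
regular.

Let $B$ be the subsemigroup of $U$ induced by the words with value in $E(T)$. If $u_1,\dots,u_n$ are
such words and $\xi\cdot u_1\cdots u_n=\eta\ne0$, then $\eta\cdot u_i=\eta$ for every $i$. This
follows from (\ref{copy}) with $\eps=\eta\eta^{-1}$, because
$\eps(\xi\cdot u_1\cdots u_i)=\eta$ for $0\le i\le n$. Now $\V$ is defined by $x=x^2$ and one of
$xy=xyx$, $xyz=xyzxz$. In each of these identities the right hand side is the left hand side
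followed by letters which have already occurred. So, on substituting words with idempotent values,
the two sides send the same points to $0$, and they agree at all other points since $E(T)\in\V$.
Therefore $B\in\V$.

Finally, suppose that $u$ induces an idempotent of $U$, and put $\hat u=uu^{-1}u^{-1}u$. Then
$[\hat u]\in E(T)$. If $f\circ u=0$ then $f\circ\hat u=0$. Otherwise let $\eta=\ol f\cdot u$. Then
$\eta\cdot u=\eta$, and so $\eta\cdot u^{-1}=\eta$ by (\ref{copy}). Hence $\ol f\cdot\hat u=\eta$.
By Lemma \ref{basic}(ii) we have $f[\hat u]\gR f[u]$, and (\ref{last}) gives $f[\hat u]=f[u]$. Thus
$u$ and $\hat u$ induce the same transformation, and $E(U)=B$.
\end{proof}

We turn to divisors. Here we rely on the following result, which is also a special case of Ash's
theorem on inevitable graphs \cite{Ash91}.

\begin{Prop}\cite{BMR}\label{kernel}
Let $S$ be a finite semigroup whose idempotents form a subsemigroup. There are a finite alphabet
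$X$, a surjective homomorphism $X^+\to S$ and a homomorphism from $X^+$ to a finite group $G$ such
that each word with value $1$ in $G$ has an idempotent value in $S$.
\end{Prop}

Let $S$ be a finite semigroup such that $E=E(S)$ is a subsemigroup. Condition (C) is the following,
according to the value of $p$:
\begin{itemize}
\item[$p=0$:] $klk=lk$ for all $k,l\in E$;
\item[$p=1$:] $klk=lk$ for all $y\in S$ and $k,l\in E\cap yS$; if $q\le2$ then, in addition,
$tklk=tlk$ for all $t\in S$ and $k,l\in E$;
\item[$p=2$:] $klkm\gR klm$ for all $k,l,m\in E$;
\item[$p=3$:] $klkm\gR klm$ for all $y\in S$, $k,l\in E\cap Sy$ and $m\in E$.
\end{itemize}
Condition (C$^*$) is obtained by interchanging $p$ with $q$ and left with right. The proof of the
next proposition is a path argument of the kind used for the locality of varieties of band monoids
in \cite{JS}, and its first step is that of Green and Rees \cite{GR}.

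\begin{Prop}\label{div}
A finite semigroup $S$ belongs to $\HH\Sub\Or(\V)$ if and only if $E(S)$ is a subsemigroup and $S$
satisfies (C) and (C$^*$).
\end{Prop}

\begin{proof}
Let $T\in\Or(\V)$. If $k\in yT$ then $k=(yy')k$, if $k\in Ty$ then $k=k(y'y)$, and $t=t(t't)$. So (C)
holds in $T$ for the following reasons. If $p=0$ then $\V$ satisfies $klk=lk$. If $p=1$ then $\V$
satisfies $xkxlxk=xlxk$, and also $xklk=xlk$ when $q\le2$. If $p=2$ or $p=3$, apply (\ref{Rrel}) to
\[
r_2(klkm)=r_2(klm)\qquad\text{or}\qquad r_3(kxlxkxm)=r_3(kxlxm).
\]
The relation $e\gR f$ between idempotents is expressed by $ef=f$ and $fe=e$, so (C) passes to
subsemigroups. It also passes to homomorphic images of finite semigroups. For, given a preimage
$\tilde y$ of $y$, an idempotent multiple of $y$ is the image of the idempotent power of a multiple
of $\tilde y$ on the same side. Together with duality, this proves that the conditions are
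necessary.

Conversely, suppose that they hold, and take $X$ and $G$ from Proposition \ref{kernel}. The Cayley
graph of $G$ has an edge $(g,x)$ from $g$ to $gx$ for each $g\in G$ and $x\in X$. We regard paths as
words over the set of edges. The label of a path has a value in $S^1$, and we write $u\equiv v$ or
$u\gR v$ if the values of the paths $u,v$ are equal or $\mathcal R$-related. Closed paths have
idempotent values. Let $B$ be the free band in $\V$ on the set of edges, on which $G$ acts by left
translation. Then $B\rtimes G\in\Or(\V)$, and $x\mapsto((1,x),x)$ defines a homomorphism
$X^+\to B\rtimes G$. To see that $S$ divides $B\rtimes G$ it suffices to prove the following:
\begin{quote}
if $u,v$ are paths with the same initial and the same terminal vertex, $r_p(u)=r_p(v)$ and
$l_q(u)=l_q(v)$, then $u\equiv v$.
\end{quote}

\emph{Step 1: if $\alpha\beta\alpha$ is a path and $c(\beta)\subseteq c(\alpha)$ then
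$\alpha\beta\alpha\equiv\alpha$.}
If $\alpha_1x\alpha_2x$ is a path, where $x$ is an edge, then $x\alpha_2$ is closed, and so
$\alpha_1x\alpha_2x\alpha_2\equiv\alpha_1x\alpha_2$. By induction on the length of $\beta$, it
follows that there is a path $\delta$ with $\alpha\beta\delta\equiv\alpha$. Since $\alpha\beta$ is
closed, $\alpha\beta\alpha\equiv\alpha\beta\alpha\beta\delta\equiv\alpha\beta\delta\equiv\alpha$.

\emph{Step 2: let $p\ge2$, let $\alpha\mu\omega$ and $\mu$ be closed paths with
$c(\mu)\subseteq c(\alpha)$, and if $p=3$ assume that $\alpha\mu$ and $\alpha$ have the same last
edge. Then $\alpha\mu\omega\gR\alpha\omega$.}
We may assume that $\mu$ is non-empty. Write $\alpha=\alpha_1\alpha_2$ where $\alpha_2$ begins at the
first occurrence in $\alpha$ of an edge of $\mu$. Some prefix $\nu$ of $\mu$ ends at the initial
vertex of $\alpha_2$. Then $\kappa=\nu\alpha_2$ is closed and $c(\mu)\subseteq c(\kappa)=c(\alpha_2)$.
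By Step 1, $\alpha\kappa\equiv\alpha$ and $\kappa\mu\kappa\equiv\kappa$. If $p=3$ then $\kappa$ and
$\mu$ have the same last edge. Applying (C) to the values of $\kappa$, $\mu$ and $\omega\alpha$, and
multiplying on the left by the value of $\alpha$, we get $\alpha\omega\alpha\gR\alpha\mu\omega\alpha$.
Since $\alpha\omega$ and $\alpha\mu\omega$ are closed, we also have
$\alpha\omega\alpha\gR\alpha\omega$ and $\alpha\mu\omega\alpha\gR\alpha\mu\omega$.

\emph{Step 3: if $p\ge2$ and $k,l$ are closed paths at the same vertex with $r_p(k)=r_p(l)$, then
$k\gR l$.}
Displaying the first occurrences of edges, write
\[
k=x_1\pi_1x_2\pi_2\cdots x_n\pi_n,\qquad l=x_1\sigma_1x_2\sigma_2\cdots x_n\sigma_n .
\]
By Step 1, replacing $\sigma_n$ by $\pi_n$ does not change the $\mathcal R$-class of the value of
$l$. We show that the same holds when the other $\sigma_i$ are replaced by $\pi_i$, one at a time.
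So consider closed paths $\alpha\pi_i\omega$ and $\alpha\sigma_i\omega$, where $\alpha$ ends with
$x_i$ and contains all edges of $\pi_i$ and $\sigma_i$. If $p=3$ then $\alpha\pi_i$ and
$\alpha\sigma_i$ have the same last edge. Let $\delta$ be the suffix of $\alpha$ which follows the
last occurrence in $\alpha$ of the last edge of $\alpha\pi_i$. Then $\pi_i\delta$ and
$\delta\sigma_i$ are closed, and $\alpha\pi_i\delta$ ends with $x_i$. If $p=3$ then
$\alpha\pi_i\delta\sigma_i$ and $\alpha\pi_i$ have the same last edge; note that $\delta$ is empty if
$\sigma_i$ is. Two applications of Step 2 give
\[
\alpha\sigma_i\omega\gR\alpha(\pi_i\delta)\sigma_i\omega
=\alpha\pi_i(\delta\sigma_i)\omega\gR\alpha\pi_i\omega .
\]

\emph{Step 4.}
Let $u,v$ be as in the claim. They have the same set of edges, and they pass through the strongly
connected components of the graph formed by these edges in the same order. Thus
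\[
u=u_0t_1u_1\cdots t_nu_n,\qquad v=v_0t_1v_1\cdots t_nv_n,
\]
where $t_1,\dots,t_n$ are the edges joining different components, and $c(u_i)=c(v_i)$ is the set of
edges of the $i$th component. Let $t_0$ and $t_{n+1}$ be empty. It suffices to show that
$t_iu_it_{i+1}\equiv t_iv_it_{i+1}$ whenever $u_i$ is non-empty. Choose a path $\rho$ in the $i$th
component from the end of $u_i$ to its beginning, and put $k=u_i\rho$ and $l=v_i\rho$. By Step 1,
$klk\equiv k$ and $ku_i\equiv u_i$. We check that $t_ik\equiv t_ilk$.

If $p=0$, or if $p=1$, $q\le2$ and $i>0$, this is immediate from (C). If $p=1$ and either $i=0$ or
$q=3$, then $u_i$ and $v_i$ have the same first edge. Indeed, it is the first edge of $u$ and $v$ in
the former case, and the successor of $t_i$ in the latter. So (C) applies again. If $p\ge2$ then
$r_p(k)=r_p(l)$, and Step 3 gives $lk\equiv k$.

Multiplying on the right by $u_i$, we obtain $t_iu_i\equiv t_iv_i\rho u_i$. Dually, (C$^*$) gives
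$v_i\rho u_it_{i+1}\equiv v_it_{i+1}$. Hence $t_iu_it_{i+1}\equiv t_iv_it_{i+1}$.
\end{proof}

Putting these results together, we obtain the answer to the second question of Kublanovsky.

\begin{Thm}
For a variety of bands $\V$, the following are equivalent:
\begin{enumerate}
\item[(i)] the class of finite orthodox semigroups with band in $\V$ is completely solvable;
\item[(ii)] it is decidable whether a finite semigroup is embeddable in a finite orthodox semigroup
with band in $\V$;
\item[(iii)] it is decidable whether a finite semigroup is embeddable in an orthodox semigroup with
band in $\V$;
\item[(iv)] each finite subsemigroup of an orthodox semigroup with band in $\V$ is embeddable in a
finite orthodox semigroup with band in $\V$;
\item[(v)] $\V$ contains neither all left semiregular bands nor all right semiregular bands.
\end{enumerate}
Exactly eighteen varieties of bands satisfy these conditions.
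\end{Thm}

\begin{proof}
By Theorem \ref{main}, each of (i)--(iv) implies (v). Suppose that (v) holds, so that $\V$ is one of
the eighteen varieties of Proposition \ref{lattice}. If $\V$ consists of rectangular bands then the
orthodox semigroups with band in $\V$ are rectangular groups, and their finite subsemigroups belong
to $\Or(\V)$. So (i)--(iv) hold. If $\V=\V_{p,q}$ then Proposition \ref{fep} gives (iv), and the
computable bound in it gives (ii) and (iii). The conditions in Proposition \ref{div} can be checked
from the multiplication table, so $\HH\Sub\Or(\V)$ is also decidable, and (i) follows.
\end{proof}

\end{document}
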